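\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\title[Short proofs for $\times a,\times b$ empirical measures]{Short proofs of the dimension theorems for $\boldsymbol{\times a,\times b}$ empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a,b\geq 2$ be integers. Usuki proved that the points of $\R/\Z$ whose $\times a,\times b$ empirical measures diverge form a set of Hausdorff dimension $1$, and that the points whose empirical measures have an accumulation point of entropy at most $t$ form a set of dimension $O(\sqrt t)$. We give short, elementary proofs of both theorems. For the first, we prescribe a small proportion of the digits so that a limit measure would have infinite mass. For the second, we average one linear inequality over the rows of the orbit. This also improves the bound and removes the restriction on $t$.
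\end{abstract}

\maketitle

\section{Introduction and main theorems}

Throughout, $\N=\{1,2,\dots\}$, $\T=\R/\Z$, and $m_\T$ is the Lebesgue measure on $\T$. For an integer $k\neq0$, let $T_k:\T\to\T$ be the map $x\mapsto kx$. We fix integers $a,b\geq2$. The commuting maps $T_a$ and $T_b$ generate the {\bf $\boldsymbol{\times a,\times b}$ action}.

When $a$ and $b$ are {\bf multiplicatively independent}, meaning that $\log a/\log b\notin\Q$, Furstenberg \cite{Fur67} proved that every proper closed invariant set of this action is finite. His conjecture on measures predicts that every ergodic invariant probability measure other than $m_\T$ has finite support. The case of positive entropy was settled by Rudolph \cite{Rud90} and Johnson \cite{Joh92}. Below, $h_\mu(T_a)$ is the measure-theoretic entropy of $T_a$.

\begin{thm}[Rudolph--Johnson]\label{RJ}
If $a$ and $b$ are multiplicatively independent, then $m_\T$ is the only Borel probability measure $\mu$ which is invariant and ergodic for the $\times a,\times b$ action and has $h_\mu(T_a)>0$.
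\end{thm}

Let $M(\T)$ be the compact space of Borel probability measures on $\T$ with the weak* topology. The {\bf empirical measures} of $x\in\T$ are
$$
\delta_x^N=\frac1{N^2}\sum_{m,n=0}^{N-1}\delta_{a^mb^nx}\in M(\T),\qquad N\in\N.
$$
All their accumulation points as $N\to\infty$ are invariant under $T_a$ and $T_b$. Usuki \cite{Usu24} proved two main theorems on these measures, and our purpose is to simplify the proofs of both. We know of no earlier proofs other than those in \cite{Usu24}. Neither theorem assumes multiplicative independence.

The first concerns the {\bf irregular set}
$$
J=\{x\in\T\mid (\delta_x^N)_{N\in\N}\text{ does not converge in }M(\T)\}.
$$
For the single map $T_a$, the corresponding set has full Hausdorff dimension; see \cite{BS00} for general results of this kind. Fan, Queff\'elec and Queff\'elec \cite{FQQ21} arranged the integers $2^m3^n$ in an increasing sequence $(s_k)$ and showed that $(s_kx)$ fails to equidistribute for a set of $x$ of dimension greater than $0.45$. Building on their method, Usuki obtained the following theorem and corollary.

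\begin{thm}[\cite{Usu24}]\label{irregular}
$\dim_HJ=1$.
\end{thm}

\begin{cor}[\cite{Usu24}]\label{fourier}
Let $e_k(x)=e^{2\pi ikx}$, and let $J_{e_k}$ be the set of $x\in\T$ for which $\int e_k\,d\delta_x^N$ has no limit as $N\to\infty$. Then $\dim_HJ_{e_k}=1$ for every integer $k\neq0$.
\end{cor}

The proof in \cite{Usu24} constructs points whose empirical measures approach $m_\T$ along one subsequence and stay away from it along another. It uses the ergodic theorem for the $\times a,\times b$ action, an inductive choice of scales, and a dimension theorem for homogeneous Moran sets. We keep the observation, used there, that a block of digits in base $ab$ controls $a^mb^nx$ on a square of exponents $(m,n)$. The change is that we identify no accumulation point at all. We copy digits of the fractions $1/p$, with $p$ prime, into explicit blocks. A limit measure would then give a fixed positive mass to each of infinitely many disjoint sets. Fixing blocks of geometrically growing length and leaving the other digits free is a familiar device in the study of non-normal numbers; see, for example, \cite{APT05}. Theorem \ref{irregular} and Corollary \ref{fourier} are proved in Section \ref{secirregular}.

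The second main theorem concerns, for $t\geq0$, the set
$$
K_t=\{x\in\T\mid (\delta_x^N)_{N\in\N}\text{ has an accumulation point }\mu\text{ with }h_\mu(T_a)\leq t\}.
$$
We prove it in a stronger form. The bound in \cite{Usu24} is the last expression in \eqref{special}, for the same range of $t$.

\begin{thm}\label{entropy}
For all $t\geq0$ and $0<s\leq1$,
\begin{equation}\label{general}
\dim_HK_t\leq\frac{2t+s^2\log b}{2s\log a+s^2\log b}.
\end{equation}
In particular, if $0<t<\min\{\log b,(\log a)^2/\log b\}$, then
\begin{equation}\label{special}
\dim_HK_t\leq\frac{3\sqrt{t\log b}}{2\log a+\sqrt{t\log b}}
<\frac{2\sqrt{t\log b}}{\log a+\sqrt{t\log b}}.
\end{equation}
\end{thm}

Usuki's proof extends Bowen's argument \cite{Bow73}, which counts itineraries through open covers according to the entropy of their empirical distributions. From \cite{Usu24} we take the idea of using only the rows $(a^mb^nx)_{0\leq m<N}$ with $n<sN$, at the cost of $b^n$ inverse branches for the $n$-th row. We replace the entropy of a row by the sum of a test function along it. One covering estimate bounds all these sums from below, and we add the bounds. No count of words of small entropy, concavity argument or selection of a good row is needed. The test functions are a variant of Shannon's code lengths \cite{Sha48}. The covering estimate adapts the classical comparison of lengths with Bernoulli weights, used for digit frequencies in \cite[\S14]{Bil65}.

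With $s=1$, \eqref{general} gives $\dim_HK_t<1$ for every $t<\log a$. With $t=0$ and $s\to0$, it gives $\dim_HK_0=0$. By Theorem \ref{RJ}, we therefore recover the next statement.

\begin{cor}[\cite{Usu24}]
If $a$ and $b$ are multiplicatively independent, then the points whose empirical measures accumulate to a $\times a,\times b$ ergodic measure other than $m_\T$ form a set of Hausdorff dimension zero.
\end{cor}

For completeness, we also include Usuki's application to the distribution of orbits.

\begin{thm}[\cite{Usu24}]\label{distribution}
Let $a$ and $b$ be multiplicatively independent, $0<t<\log a$ and $x\in\T\setminus K_t$. If $f$ is a nonnegative continuous function or the indicator of an open set, then
$$
\liminf_{N\to\infty}\int f\,d\delta_x^N\geq\frac{t}{\log a}\int f\,dm_\T.
$$
\end{thm}

By Theorem \ref{entropy}, the set $\bigcap_{t>0}K_t$ has dimension zero. Every $x$ outside it satisfies this conclusion for some $t>0$. Theorems \ref{entropy} and \ref{distribution} are proved in Section \ref{secentropy}.

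Apart from the definitions and basic properties of Hausdorff dimension and entropy, the proofs of Theorems \ref{irregular} and \ref{entropy} use only the portmanteau theorem: if $\mu_j\to\mu$ in $M(\T)$ and $\varphi$ is bounded and upper semicontinuous, then
\begin{equation}\label{portmanteau}
\limsup_{j\to\infty}\int\varphi\,d\mu_j\leq\int\varphi\,d\mu.
\end{equation}

\section{Proof of Theorem \ref{irregular} and Corollary \ref{fourier}}\label{secirregular}

We start by recalling from \cite{Usu24} how the corollary follows from the theorem.

\begin{proof}[Proof of Corollary \ref{fourier}]
A sequence in $M(\T)$ converges exactly when all its Fourier coefficients converge, so $J=\bigcup_{k\neq0}J_{e_k}$. Also $J_{e_k}=T_k^{-1}J_{e_1}$ is a finite union of scaled copies of $J_{e_1}$. Thus the sets $J_{e_k}$, $k\neq0$, have a common dimension, which must be $\dim_HJ=1$.
\end{proof}

We turn to Theorem \ref{irregular}. Put $q=ab$ and fix an integer $c>4$. Let $p_1,p_2,\dots$ be a list of the primes not dividing $q$ in which each of them occurs infinitely often. The blocks
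$$
B_k=\{i\in\N\mid c\,2^k<i\leq(c+2)2^k\},\qquad k\in\N,
$$
are pairwise disjoint. Let $\Lambda$ be the set of $\omega\in\{0,\dots,q-1\}^\N$ such that, for every $k$, the word $(\omega_i)_{i\in B_k}$ consists of the first $2^{k+1}$ digits of $1/p_k$ in base $q$. Define
$$
\pi(\omega)=\sum_{i=1}^\infty\omega_iq^{-i}\bmod\Z,\qquad E=\pi(\Lambda).
$$

\begin{prop}\label{inclusion}
$E\subset J$.
\end{prop}

\begin{proof}
For a prime $p\nmid q$, put $F_p=\{1/p,\dots,(p-1)/p\}\subset\T$. These sets are pairwise disjoint, and each is invariant under $T_a$ and $T_b$.

Let $x\in E$, $k\in\N$ and $L=2^k$. By the choice of the digits in $B_k$, the point $q^{cL}x$ is within $q^{-2L}$ of $1/p_k$. If $0\leq i,j<L$, then $a^ib^j\leq q^L$, so the point
$$
a^{cL+i}b^{cL+j}x=a^ib^j\,q^{cL}x
$$
is within $q^{-L}$ of $F_{p_k}$. These are $L^2$ of the $(c+1)^2L^2$ terms in $\delta_x^{(c+1)L}$. Hence this measure gives mass at least $(c+1)^{-2}$ to the closed $q^{-L}$-neighborhood of $F_{p_k}$.

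Suppose that $\delta_x^N\to\mu$. Every prime $p\nmid q$ equals $p_k$ for infinitely many $k$. So, by \eqref{portmanteau}, the closed $\varepsilon$-neighborhood of $F_p$ has $\mu$-measure at least $(c+1)^{-2}$ for every $\varepsilon>0$. Letting $\varepsilon\to0$, we get $\mu(F_p)\geq(c+1)^{-2}$ for infinitely many disjoint sets $F_p$. This contradicts $\mu(\T)=1$.
\end{proof}

\begin{prop}\label{dimension}
$\dim_HE\geq1-4/c$.
\end{prop}

\begin{proof}
Put $r=1-4/c$. Choose the digits outside $\bigcup_kB_k$ independently and uniformly, and let $\nu$ be the distribution of $\pi(\omega)$, so that $\nu(E)=1$. Among the first $n$ digits, at most
$$
\sum_{k:\,c2^k<n}2^{k+1}\leq\frac{4n}{c}
$$
are prescribed. Thus each initial word of length $n$ has probability at most $q^{-rn}$. An arc $U$ of length $q^{-n-1}\leq|U|<q^{-n}$ meets at most two of the arcs $[jq^{-n},(j+1)q^{-n}]$, and therefore
$$
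\nu(U)\leq2q^{-rn}\leq2q|U|^r.
$$
It follows that $\sum_i|U_i|^r\geq1/(2q)$ for every countable cover of $E$ by short arcs $U_i$.
\end{proof}

Propositions \ref{inclusion} and \ref{dimension} give $\dim_HJ\geq1-4/c$. Letting $c\to\infty$ proves Theorem \ref{irregular}.

\section{Proof of Theorems \ref{entropy} and \ref{distribution}}\label{secentropy}

We begin with Theorem \ref{distribution}. The argument is that of \cite{Usu24}, and it is not used in the rest of the section.

\begin{proof}[Proof of Theorem \ref{distribution}]
Take a subsequence of $(\delta_x^N)$ which realizes the lower limit and converges to some $\mu$. By \eqref{portmanteau} applied to $-f$, the lower limit is at least $\int f\,d\mu$. Let $\mu=\int\nu\,d\tau(\nu)$ be the ergodic decomposition for the $\times a,\times b$ action. The entropy of $T_a$ is affine and upper semicontinuous in the invariant measure, so it commutes with this integral. Since $x\notin K_t$, Theorem \ref{RJ} gives
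$$
t<h_\mu(T_a)=\int h_\nu(T_a)\,d\tau(\nu)=\tau(\{m_\T\})\log a.
$$
Hence $\mu\geq(t/\log a)\,m_\T$, and the assertion follows.
\end{proof}

We now define the test functions for Theorem \ref{entropy}. Given $M\in\N$, put $A=a^M$ and let $\alpha_M$ be the partition of $\T$ into the arcs $I_j=[j/A,(j+1)/A)$, with $j$ taken modulo $A$. Write $H_\mu(\alpha_M)=-\sum_j\mu(I_j)\log\mu(I_j)$. Since $\alpha_M=\bigvee_{i=0}^{M-1}T_a^{-i}\alpha_1$, the definition of entropy gives
\begin{equation}\label{defentropy}
\lim_{M\to\infty}\frac1MH_\mu(\alpha_M)\leq h_\mu(T_a)
\end{equation}
for every $T_a$-invariant $\mu\in M(\T)$. Let $\F_M$ be the countable family of functions
\begin{equation}\label{test}
\varphi(y)=\max\{-\log w_j\mid y\in\overline{I_j}\},
\end{equation}
where $w_0,\dots,w_{A-1}$ are positive rational numbers with $\sum_jw_j\leq1$. These functions are bounded, nonnegative and upper semicontinuous.

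\begin{lem}\label{code}
For every $\mu\in M(\T)$ and $M\in\N$, some $\varphi\in\F_M$ satisfies
$$
\int\varphi\,d\mu\leq H_\mu(\alpha_M)+\log4.
$$
\end{lem}

\begin{proof}
The positive numbers $v_j=\mu(I_j)+\mu(I_{j+1})+1/A$ have sum $3$. Define $\varphi$ by \eqref{test} with rational $w_j\in[v_j/4,v_j/3]$. The arc $I_j$ meets only the closed arcs $\overline{I_{j-1}}$ and $\overline{I_j}$, and both $w_{j-1}$ and $w_j$ are at least $\mu(I_j)/4$. So $\varphi\leq\log4-\log\mu(I_j)$ on $I_j$ whenever $\mu(I_j)>0$. Now integrate.
\end{proof}

The next lemma is the covering estimate. Put $S=\{a^lb^n\mid l,n\in\Z,\ l,n\geq0\}$.

\begin{lem}\label{rows}
Let $0<d<1$, $M\in\N$, $A=a^M$ and $\varphi\in\F_M$. For every $x$ outside a set of Hausdorff dimension at most $d$, there is $k_0$ such that
\begin{equation}\label{row}
\sum_{i=0}^{k-1}\varphi(A^iQx)\geq dk\log A-(1-d)\log Q
\end{equation}
for all $k\geq k_0$ and all $Q\in S$.
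\end{lem}

\begin{proof}
Let $(w_j)$ define $\varphi$ as in \eqref{test}. Given $Q\in S$ and $k\in\N$, divide $\T$ into the $QA^k$ arcs
$$
I=\frac1Q\left(u+\frac{j_0}{A}+\dots+\frac{j_{k-1}}{A^k}+\Bigl[0,\frac1{A^k}\Bigr)\right),
$$
indexed by integers $0\leq u<Q$ and $0\leq j_i<A$. Give $I$ the weight $W(I)=Q^{-1}w_{j_0}\cdots w_{j_{k-1}}$. The sum of these weights is $(\sum_jw_j)^k\leq1$.

Call $I$ \emph{bad} for $(Q,k)$ if \eqref{row} fails at some $x\in I$. For this $x$ we have $A^iQx\in I_{j_i}$, and so $\varphi(A^iQx)\geq-\log w_{j_i}$, for $0\leq i<k$. Therefore a bad arc satisfies
$$
W(I)\geq\frac1Q\exp\Bigl(-\sum_{i=0}^{k-1}\varphi(A^iQx)\Bigr)>(QA^k)^{-d}=|I|^d.
$$
Thus $\sum_{I\text{ bad}}|I|^d\leq1$ for each pair $(Q,k)$. For every $\varepsilon>0$, it follows that
$$
\sum_{Q\in S}\ \sum_{k\geq k_0}\ \sum_{I\text{ bad for }(Q,k)}|I|^{d+\varepsilon}
\leq\sum_{l,n\geq0}\ \sum_{k\geq k_0}(a^lb^nA^k)^{-\varepsilon}\xrightarrow[k_0\to\infty]{}0.
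$$
For each $k_0$, the arcs on the left cover all the points at which the conclusion of the lemma fails. So these points form a set of dimension at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
We may assume that the right side of \eqref{general} is less than $1$. Let $d$ be any number strictly between it and $1$. Rearranging, we have
$$
h:=ds\log a-(1-d)\frac{s^2}{2}\log b>t.
$$
Let $Z$ be the union of the exceptional sets of Lemma \ref{rows} over all $M\in\N$ and $\varphi\in\F_M$. This union is countable, so $\dim_HZ\leq d$. To prove \eqref{general}, it is enough to show that $K_t\subset Z$.

Let $x\notin Z$ and let $\mu$ be any accumulation point of $(\delta_x^N)$. Fix $M$, put $A=a^M$, and take $\varphi\in\F_M$ from Lemma \ref{code}. For $N\in\N$ and $k=\lfloor N/M\rfloor$, the integers $Mi+l$ with $0\leq i<k$ and $0\leq l<M$ are distinct and less than $N$. We apply \eqref{row} with $Q=a^lb^n$, using $\varphi\geq0$, $kM\geq N-M$ and $l\leq M$. For all large $N$ and all $n\geq0$, this gives
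\begin{align*}
\sum_{m=0}^{N-1}\varphi(a^mb^nx)
&\geq\sum_{l=0}^{M-1}\sum_{i=0}^{k-1}\varphi(A^ia^lb^nx)\\
&\geq M\bigl(dN\log a-(1-d)n\log b-M\log a\bigr).
\end{align*}
Sum over $0\leq n<sN$ and divide by $N^2$. The rows with $sN\leq n<N$ contribute a nonnegative amount, so
$$
\liminf_{N\to\infty}\int\varphi\,d\delta_x^N\geq Mh.
$$
By \eqref{portmanteau} and the choice of $\varphi$,
$$
Mh\leq\int\varphi\,d\mu\leq H_\mu(\alpha_M)+\log4.
$$
Divide by $M$ and let $M\to\infty$. By \eqref{defentropy}, we get $h_\mu(T_a)\geq h>t$. Hence $x\notin K_t$, which proves \eqref{general}.

Finally, let $0<t<\min\{\log b,(\log a)^2/\log b\}$. The choice $s=\sqrt{t/\log b}<1$ in \eqref{general} gives the first inequality in \eqref{special}. The second is equivalent to $\sqrt{t\log b}<\log a$, which holds by assumption.
\end{proof}

\end{document}
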